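\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\centerline{\bf ON THE GLASS TRANSITION TEMPERATURE}
\centerline{}
\centerline{\bf AT ANY DEGREE OF AGGLOMERATION}
\vskip 0.8cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract:}

{\em Kerner and Micoulaut obtained the law $dT_g/dx=T_0/\ln(m'/m)$ from the first step of agglomeration, in which two atoms form a doublet. We solve their model in closed form at every later stage, including the infinite network, with the valences of each atom counted exactly. The solution holds at finite concentration and has their law as its doublet limit. For $1<m'/m\le e$, their slope lies strictly between the exact slopes for reversible and for irreversible bonding. For finite clusters with arbitrary rings and energies, we obtain a necessary and sufficient condition for $dT_g/dx$ to vanish. Finally, we derive the parameter $\beta$ of the modified Gibbs-Di Marzio equation for any number of modifiers in any proportions.}

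\section{Introduction}

The glass transition temperature $T_g$ of a covalent network depends strongly on its connectivity. Tanaka \cite{tan} and Sreeram et al.\ \cite{sre} expressed this dependence through empirical laws in the average coordination number $\langle r\rangle$. Later theories have related it to floppy modes \cite{nau} and to temperature-dependent constraints \cite{gup}.

Kerner and Micoulaut \cite{km} proposed a statistical explanation. They identify $T_g$ with the temperature at which agglomeration leaves the local composition unchanged. Take a glass $A_{1-x}B_x$, in which $A$ has valence $m$, $B$ has valence $m'$, and pure $A$ vitrifies at $T_0$. From the statistics of doublets they found
\begin{equation}\label{km}
\Bigl[\frac{dT_g}{dx}\Bigr]_{x=0}=\frac{T_0}{\ln(m'/m)},\qquad
\frac1\beta=(m'-m)\ln\frac{m'}{m}.
\end{equation}
They left open the extrema of $T_g(x)$ and the case of several modifiers.

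The theory has since been extended in several directions. Micoulaut included edge-sharing and $B$-$B$ doublets \cite{mic}, and gave the doublet curve at finite $x$ \cite{solv}. Growth by successive layers has been described by stochastic matrices \cite{nk,ker}; for a binary glass, the stationarity condition found in \cite{ker} is again the doublet one. Micoulaut and Naumis \cite{mn} proposed a sum rule for $\beta$ in multicomponent glasses. In recent work on borosilicates \cite{ker26}, agglomeration is still described through the probabilities of elementary bonding steps.

A melt close to $T_g$, however, is far from being a gas of doublets. Every bond uses up two valences, and an atom of low valence is saturated sooner than one of high valence. To our knowledge, the stationarity condition has not been solved with this competition included at an arbitrary stage of agglomeration. We do so here. The bond statistics that we need are those of Flory and Stockmayer \cite{fs} and Wertheim \cite{wer}, and our condition resembles the one used to design azeotropic mixtures of patchy particles \cite{ben}. What is new is the solution for $T_g$ and its consequences. The identification of $T_g$ with the stationary temperature remains a hypothesis, taken from \cite{km}.

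\section{The model}

Consider $N$ atoms, of which $Nx_i$ belong to species $i$ and have $m_i$ valences each. Any two free valences may form a bond, with Boltzmann factor $w_{ij}=e^{-E_{ij}/kT}$. A forbidden bond has $w_{ij}=0$. For two species we write $E_1,E_2,E_3$ for the energies of the $A$-$A$, $A$-$B$ and $B$-$B$ bonds, and we put
\[
\lambda=m'/m\neq1,\qquad \xi=x/(1-x).
\]

Call an atom {\it isolated} if it has no bond. Let $\mu_i$ be the isolated fraction of species $i$, and let $\mu=\sum_ix_i\mu_i$. The atoms belonging to clusters have the composition $x_i(1-\mu_i)/(1-\mu)$. This equals the composition of the melt if and only if
\begin{equation}\label{stat}
\mu_i=\mu\qquad\text{for every species }i.
\end{equation}
When $\mu\to1$ the clusters are doublets, and (\ref{stat}) is the condition of \cite{km}. There, all compositions are compared at the same stage of agglomeration, namely the first bond. We also compare them at the same stage, but allow any fixed $\mu$ with $0<\mu<1$.

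Suppose first that bonding is reversible. A configuration is a set of disjoint pairs of valences, and each pair has weight $Kw_{ij}/N$. The activity $K$ serves to fix $\mu$. No restriction is placed on the size of the clusters. Bonds from an atom to itself are kept to simplify the counting; they are a fraction $O(1/N)$ of all bonds. The number of configurations with $n_{ij}$ bonds of type $ij$ and $F_i$ free valences of species $i$ is
\begin{equation}
\prod_i\frac{(Nm_ix_i)!}{F_i!\,2^{n_{ii}}}\ \prod_{i\le j}\frac1{n_{ij}!}.
\end{equation}
Put $c_{ij}=c_{ji}=(1+\delta_{ij})n_{ij}/N$ and $f_i=F_i/N=m_ix_i-\sum_jc_{ij}$. By Stirling's formula, their total weight is proportional to $e^{N\Psi+O(\ln N)}$, where
\begin{equation}
\Psi=-\sum_if_i(\ln f_i-1)-\frac12\sum_{i,j}c_{ij}\Bigl(\ln\frac{c_{ij}}{Kw_{ij}}-1\Bigr)
\end{equation}
and forbidden bonds are omitted. The function $\Psi$ is strictly concave, and its inward derivative is $+\infty$ on the boundary of its domain. It therefore has a unique maximum, which is interior and satisfies $c_{ij}=Kw_{ij}f_if_j$. The number of possible values of $(n_{ij})$ is polynomial in $N$, so the $c_{ij}$ converge in probability to this maximum. We recover the law of mass action \cite{fs,wer}:
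\begin{equation}\label{mass}
f_i=\frac{m_ix_i}{1+h_i},\qquad h_i=K\sum_jw_{ij}f_j .
\end{equation}

Let $q_i=1/(1+h_i)$ and $p_i=1-q_i$ be the fractions of free and of used valences. Given $F_i$, the free valences of species $i$ form a uniformly random subset. One atom is thus isolated with limiting probability $q_i^{m_i}$, and two given atoms with limiting probability $q_i^{2m_i}$. Chebyshev's inequality gives
\begin{equation}\label{iso}
\mu_i=q_i^{m_i}.
\end{equation}

We can now solve (\ref{stat}). It forces $q_i=\mu^{1/m_i}$, independently of composition and temperature. The nonlinear system (\ref{mass}) then becomes {\it linear} in the concentrations:
\begin{equation}\label{lin}
\frac{p_i}{q_i}=K\sum_jw_{ij}\,m_jq_j\,x_j,\qquad q_i=\mu^{1/m_i}.
\end{equation}
Conversely, if (\ref{lin}) holds for some $K>0$, then $f_i=m_ix_iq_i$ solves (\ref{mass}). By uniqueness it is the equilibrium state, and (\ref{stat}) holds.

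For two species, define
\begin{equation}\label{RD}
R=\frac{\mu^{-1/m}-1}{\mu^{-1/m'}-1},\qquad
D=\frac{m'\,(1-\mu^{1/m'})}{m\,(1-\mu^{1/m})}.
\end{equation}
Here $R=h_A/h_B$, and $D$ is the ratio of the mean numbers of bonds carried by a $B$ and by an $A$ atom. Since $f_B/f_A=DR\xi$, dividing one equation (\ref{lin}) by the other gives
\[
R\,(w_{AB}+w_{BB}DR\xi)=w_{AA}+w_{AB}DR\xi .
\]
The exact stationarity condition is therefore
\begin{equation}\label{main}
U-1=D\,\xi\,(U-V),\qquad U=R\,e^{-\frac{E_2-E_1}{kT}},\quad V=R^2e^{-\frac{E_3-E_1}{kT}}.
\end{equation}
It holds on both sides of the gel point. As $\mu\to1$ we have $R\to\lambda$ and $D\to1$, and (\ref{main}) becomes equation (13) of \cite{km}.

As in \cite{km}, we require the solution to start from $T_0$ at $x=0$. This gives
\begin{equation}\label{cal}
E_2-E_1=kT_0\ln R,
\end{equation}
so that $U=R^{1-T_0/T}$. Differentiating (\ref{main}) at $x=0$, we find
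\begin{equation}\label{slope}
\Bigl[\frac{dT_g}{dx}\Bigr]_{x=0}=(1-\gamma)\,\frac{D\,T_0}{\ln R},\qquad
\gamma=e^{\frac{2E_2-E_1-E_3}{kT_0}}.
\end{equation}
The factor $1-\gamma$ is known for doublets \cite{ker}. If $B$-$B$ bonds are forbidden, then $V=\gamma=0$ and (\ref{main}) reads $R^{T_0/T-1}=1-D\xi$. Hence
\begin{equation}\label{curve}
\boxed{\ T_g(x)=\frac{T_0\ln R}{\ln R+\ln\bigl(1-D\frac{x}{1-x}\bigr)}\ }
\end{equation}
wherever the right side is defined and positive. The doublet curve of \cite{solv} is the case $R=\lambda$, $D=1$.

Suppose next that bonds never break, and that each pair of free valences bonds at the rate $w_{ij}/N$. We take $w_{BB}=0$ and put $z=e^{(E_2-E_1)/kT}$. By Kurtz's theorem \cite{kur}, a density-dependent jump process with Lipschitz rates converges in probability, on bounded time intervals, to the solution of its rate equations. In suitable time units these are
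\[
\dot f_A=-f_A(f_A+f_B/z),\qquad \dot f_B=-f_Af_B/z .
\]
The resulting equation $df_A/df_B=zf_A/f_B+1$ is linear. Starting from $q_A=q_B=1$, its solution is
\[
q_A=q_B^z-\lambda\xi\,\frac{q_B-q_B^z}{z-1}.
\]
The symmetry argument behind (\ref{iso}) still applies. Stationarity thus requires $q_B=\mu^{1/m'}$ and $q_A=q_B^\lambda$, that is,
\begin{equation}\label{irr}
\lambda\xi=(z-1)\,\frac{q_B^z-q_B^\lambda}{q_B-q_B^z}.
\end{equation}
At $x=0$ this gives $z=\lambda$, whatever the value of $\mu$. Put $\sigma=(1/m-1/m')\ln(1/\mu)$. At $z=\lambda$, the right side of (\ref{irr}) has $z$-derivative $-\sigma/(e^\sigma-1)$, while $dz/dT=-\lambda\ln\lambda/T_0$. Therefore
\begin{equation}\label{sirr}
\Bigl[\frac{dT_g}{dx}\Bigr]^{\rm irr}_{x=0}=\frac{e^\sigma-1}{\sigma}\,\frac{T_0}{\ln\lambda}.
\end{equation}

\section{Discussion}

In this section $B$-$B$ bonds are forbidden and $\lambda>1$. We first compare the two exact slopes with (\ref{km}). {\it For $1<\lambda\le e$ and every $0<\mu<1$,}
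\begin{equation}\label{bound}
\frac{D}{\ln R}\ <\ \frac1{\ln\lambda}\ <\ \frac{e^\sigma-1}{\sigma\ln\lambda}.
\end{equation}
This range includes chalcogens cross-linked by atoms of valence 3, 4 or 5.

The second inequality follows from $\sigma>0$. For the first, put $s=\ln(1/\mu)/m$ and $s'=s/\lambda$, and let
\[
G(u)=\frac{u}{1-e^{-u}}=1+\frac u2\bigl[1+\Lambda(u/2)\bigr].
\]
Here $\Lambda(u)=\coth u-1/u$ is the Langevin function, which satisfies $\Lambda\ge0$ and $0\le\Lambda'\le1/3$ for $u\ge0$. From (\ref{RD}),
\begin{equation}\label{ints}
D-1=\int_{s'}^{s}\frac{G'(u)}{G(s')}\,du>0,\qquad
\ln\frac R\lambda=\int_{s'}^{s}\frac{G(u)-1}{u}\,du .
\end{equation}
Since $(G(u)-1)/u\ge1/2$, we have
\[
G'(u)=\frac{G(u)-1}{u}+\frac u4\Lambda'(u/2)\le\frac{G(u)-1}{u}\Bigl(1+\frac u6\Bigr).
\]
On the interval of integration $u<3s'$, so $1+u/6<1+s'/2\le G(s')$. Comparing the two integrals gives $\ln R>\ln\lambda+D-1$. The right side is at least $D\ln\lambda$, because $(D-1)(1-\ln\lambda)\ge0$. This proves (\ref{bound}).

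The constant $e$ cannot be increased. For small $\sigma$, equation (\ref{ints}) gives
\begin{equation}
\frac D{\ln R}=\frac1{\ln\lambda}\Bigl[1+\frac\sigma2\Bigl(1-\frac1{\ln\lambda}\Bigr)+O(\sigma^2)\Bigr],
\end{equation}
and the correction is positive when $\lambda>e$. The expansion also suggests why a doublet calculation works as well as it does: in the reversible case, the changes in $D$ and in $\ln R$ partly cancel. For $Ge_xSe_{1-x}$ one has $R=1+1/q_B$ and $D=2/(1+q_B)$. The slope falls only from $1.44\,T_0$ for doublets to $1.21\,T_0$ when three quarters of the selenium valences are used.

The curve (\ref{curve}) diverges at $\xi=(1-1/R)/D$. As $\mu\to0$ this tends to $\xi=m/m'$, the stoichiometric composition. For $m'=2m$ the divergence is at $x=1/3$ for every $\mu$. Bonds between $B$ atoms cannot be neglected near this point, and (\ref{main}) should be used there.

Table I compares (\ref{curve}) with the ten measurements collected in \cite{km}. We use the values of $T_0$ adopted there: $316$, $343$ and $245\,K$ for $Se$, $Te$ and $S$. For all compounds we take the single round value $\mu=0.01$, or $p_A=0.9$, chosen by inspection of these data. Then $(\ln R,D)$ equals $(0.905,\,1.308)$, $(1.426,\,1.519)$ and $(1.784,\,1.672)$ for $m'=3,4,5$.

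\begin{center}
\begin{tabular}{|c|c|c||c||c|c|c|}\hline
Compound&$m'$&$x$&Measured&Eq.\ (\ref{curve})&Doublet curve&Tangent (\ref{km})\\ \hline\hline
$As_xSe_{1-x}$&3&0.003&318&317&318&318\\
$Ge_xSe_{1-x}$&4&0.05&336&336&343&339\\
$Si_xSe_{1-x}$&4&0.05&336&336&343&339\\
$P_xSe_{1-x}$&5&0.05&333&333&336&333\\
$Si_xTe_{1-x}$&4&0.10&389&394&413&392\\
$Ge_xS_{1-x}$&4&0.10&290&282&295&280\\
$As_xS_{1-x}$&3&0.11&307&304&363&311\\ \hline
$Ge_xTe_{1-x}$&4&0.15&419&439&476&417\\
$Sb_xSe_{1-x}$&3&0.15&493&445&606&433\\
$Ga_xTe_{1-x}$&3&0.20&528&610&1181&512\\ \hline
\end{tabular}
\end{center}
{\em Table I: Values of $T_g$ in kelvins. The last three columns are direct evaluations of the closed formulae.}
\vskip 0.4cm

The doublet curve overshoots every measurement with $x\ge0.05$. Saturation of the valences reduces the mean absolute error from $15$ to $2\,K$ for the seven entries with $x\le0.11$. Over all ten it falls from $93$ to $17\,K$, or from $30$ to $9\,K$ without $Ga_xTe_{1-x}$.

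This improvement costs one adjustable number, and $\mu$ should be read as an effective degree of agglomeration, not as a measured density of defects. The straight tangent, which has no such parameter, gives errors of $3\,K$ on the seven entries and $10\,K$ on all ten. We therefore claim no numerical advantage over it. The tangent, however, does not solve the stationarity condition at these concentrations, and the doublet curve, which does, fails. Equation (\ref{curve}) removes most of this conflict.

\section{Extrema of the glass transition temperature}

At fixed $\mu$ and $T$, equation (\ref{main}) is linear in $\xi$. Two concentrations can share a temperature only if $U=V=1$, which forces $T=T_0$ and $\gamma=1$. Hence, {\it for $\gamma\ne1$, every continuous branch $T_g(x)$ of (\ref{main}) is strictly monotonic, at every fixed degree of agglomeration.} Equation (\ref{irr}) likewise gives only one $x$ for each $T$. Larger clusters alone cannot explain the observed maxima.

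To see what can, consider an ideal mixture of arbitrary finite clusters, which may contain rings or cages and have many-body energies. A cluster $C$ has $n_A$ atoms $A$, $n_B$ atoms $B$, an energy $E(C)$ and a temperature-independent degeneracy $\Omega(C)$. Isolated atoms have $E=0$ and $\Omega=1$. If their densities are $a$ and $b$, the total density of clusters is
\begin{equation}
Z(a,b,T)=\sum_C\Omega(C)\,e^{-E(C)/kT}a^{n_A}b^{n_B}.
\end{equation}
We assume that this sum converges in a neighbourhood of the state considered. Write $Z_A=\partial Z/\partial a$ and $Z_B=\partial Z/\partial b$. The densities of the two species are $aZ_A$ and $bZ_B$. Condition (\ref{stat}) becomes
\begin{equation}\label{grad}
Z_A=Z_B=1/\mu,\qquad x=b/(a+b).
\end{equation}

Choose an atom of species $i$ at random. Let $\nu_{ij}$ be the mean number of {\it other} atoms of species $j$ in its cluster, let $\nu_i=\nu_{iA}+\nu_{iB}$, and let $\varepsilon_i$ be the mean energy of that cluster. Differentiation term by term gives
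\[
d\ln Z_i=\nu_{iA}\,d\ln a+\nu_{iB}\,d\ln b+\varepsilon_i\,\frac{dT}{kT^2}.
\]
Put $a=(1-x)S$ and $b=xS$. Along a solution of (\ref{grad}),
\[
0=\nu_i\,d\ln S+\Bigl(\frac{\nu_{iB}}x-\frac{\nu_{iA}}{1-x}\Bigr)dx+\varepsilon_i\,\frac{dT}{kT^2},\qquad i=A,B.
\]
If $\nu_A\varepsilon_B\ne\nu_B\varepsilon_A$, the implicit function theorem determines $S$ and $T$ as smooth functions of $x$. Eliminating $d\ln S$, we obtain a slope equation valid at every concentration $0<x<1$:
\begin{equation}\label{gen}
\frac{dT_g}{dx}=\frac{kT_g^2}{x(1-x)}\;
\frac{\nu_{AB}\nu_{BA}-\nu_{AA}\nu_{BB}}{\nu_A\varepsilon_B-\nu_B\varepsilon_A}.
\end{equation}
Thus {\it the slope vanishes if and only if $\nu_{AB}/\nu_{AA}=\nu_{BB}/\nu_{BA}$, that is, if and only if an $A$ atom and a $B$ atom find the same composition in the rest of their clusters.} Where the denominator is positive, $T_g$ rises while unlike atoms prefer to share a cluster, and falls once like atoms do. Boolchand and co-workers \cite{boo} have interpreted the maxima of $T_g$ as the onset of nanoscale phase separation. Equation (\ref{gen}) makes this interpretation an exact statement within the model.

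As a check, take tree-like clusters below the gel point, with $E_1=0$, no $B$-$B$ bonds and $x\to0$. A branch contains on average $g=[1-(m-1)p_A]^{-1}$ atoms. To leading order,
\[
\nu_{AA}=mp_Ag,\quad \nu_{BA}=m'p_Bg,\quad \nu_{AB}=x\nu_{BA},\quad \nu_{BB}=(m-1)p_ADx\,\nu_{BA},
\]
while $\varepsilon_A=0$ and $\varepsilon_B=m'p_BE_2$. Then (\ref{gen}) gives $kT_0^2D/E_2$, in agreement with (\ref{cal}) and (\ref{slope}).

Maxima do occur in this wider class. Let $\lambda\ge4/3$, and add to the doublets $AA$ and $AB$ a ring $B_3$, whose energy we take to be $2E_1$ for simplicity. After rescaling the densities,
\[
Z=a+b+\tfrac12a^2+Uab+\tfrac13\kappa b^3,\qquad U=\lambda^{1-T_0/T},
\]
with $\kappa$ constant. With $h=1/\mu-1$, condition (\ref{grad}) gives
\[
a=h-Ub,\qquad \kappa b^2-U^2b+(U-1)h=0 .
\]
If $\kappa h>64/27$, the discriminant $U^4-4\kappa h(U-1)$ changes sign at a unique $U_*$ in $(1,4/3)$. The branch starting from $b=0$, $U=1$ turns back there, so $U$ has a strict maximum as a function of $b$. At that point $a=h(2-U_*)/U_*>0$ and $dx/db>0$. Since $T$ increases with $U$, the curve $T_g(x)$ has a strict maximum at
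\[
x_*=\frac{2(U_*-1)}{4U_*-U_*^2-2}.
\]

\section{Relationship with the Gibbs-Di Marzio equation}

The modified Gibbs-Di Marzio equation \cite{sre} is $T_g=T_0/[1-\beta(\langle r\rangle-m)]$, with $m=2$. Since $\langle r\rangle-m=(m'-m)x$, equation (\ref{curve}) takes exactly this form with
\begin{equation}\label{beta}
\beta(x)=-\frac{\ln(1-D\xi)}{(m'-m)\,x\ln R},\qquad
\frac1{\beta(0)}=(m'-m)\,\frac{\ln R}{D}.
\end{equation}
For $m'=4$ and $\mu=0.01$, the values at $x=0.05$, $0.10$, $0.15$ and $0.20$ are $0.58$, $0.65$, $0.73$ and $0.84$. The doublet curve gives $0.78$, $0.85$, $0.93$ and $1.04$. The constants fitted to such glasses in \cite{km} lie between $0.65$ and $0.81$.

Now take a host $0$ and $n$ modifiers, with $x_i=Xy_i$, $y_i>0$ and $\sum_{i\ge1}y_i=1$. Let $R_i$ and $D_i$ be given by (\ref{RD}) with $m=m_0$ and $m'=m_i$, and put $L_i=\ln R_i$. We assume that some $L_i\ne0$. Each energy $E_{0i}$ is fixed by its own binary glass through (\ref{cal}). The other energies enter through $\gamma_{ij}=w_{ij}w_{00}/(w_{0i}w_{0j})$, evaluated at $T_0$.

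Condition (\ref{stat}) now imposes $n$ equations on one temperature, so it can generally be met only at special compositions. We therefore apply literally the principle of minimal fluctuations of \cite{km}. At fixed $\mu$, we define $T_g$ as the temperature that minimizes
\begin{equation}
F=\frac1X\sum_{i\ge0}x_i\,\phi\Bigl(\frac{1-\mu_i}{1-\mu}\Bigr)
\end{equation}
on a fixed compact interval around $T_0$. Here $\phi$ is any smooth function with $\phi(1)=0$, $\phi''(1)>0$, and $\phi>0$ elsewhere. Mean square deviation and relative entropy are both of this type. The minimum is zero exactly when (\ref{stat}) can be satisfied.

Put $\theta=1-T_0/T$, so that $w_{0i}/w_{00}=e^{L_i\theta}/R_i$. At $X=0$, the constraint $\sum_ix_i\mu_i=\mu$ and equations (\ref{mass}) determine $h_0$, $K$ and the $h_i$ in turn, with a nonsingular triangular Jacobian. For small $X$ the solution is therefore unique and smooth in $(\theta,X)$. The constraint also gives
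\begin{equation}\label{host}
\mu_0-\mu=-\frac X{1-X}\sum_{i\ge1}y_i(\mu_i-\mu),
\end{equation}
so $h_0$ does not vary to first order about $\theta=X=0$. To that order,
\[
\frac{w_{0j}f_j}{w_{00}f_0}=D_jx_j,\qquad \frac{w_{ij}f_j}{w_{0i}f_0}=\gamma_{ij}D_jx_j .
\]
Dividing the equation for $h_i$ by that for $h_0$, we get
\begin{equation}\label{J}
\delta\ln h_i=L_i\theta-XJ_i,\qquad J_i=\sum_{j\ge1}(1-\gamma_{ij})D_jy_j .
\end{equation}
By (\ref{iso}), $\mu_i-\mu=-\mu\,m_0p_0D_i\,\delta\ln h_i$ to first order. By (\ref{host}), the host term of $F$ is smooth and of third order. Hence, for a constant $C>0$,
\[
F=C\sum_{i\ge1}y_iD_i^2\,(L_i\theta-XJ_i)^2+O\bigl((|\theta|+X)^3\bigr).
\]
At $X=0$ the function $F$ vanishes only at $\theta=0$, where its minimum is nondegenerate. For small $X$ the minimizer is thus unique and smooth, and solving $\partial F/\partial\theta=0$ to first order gives
\begin{equation}\label{multi}
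\Bigl[\frac{dT_g}{dX}\Bigr]_{X=0}=T_0\,\frac{\sum_iy_iD_i^2L_iJ_i}{\sum_iy_iD_i^2L_i^2},\qquad
\beta=\frac{[dT_g/dX]_{X=0}}{T_0\sum_iy_i(m_i-m_0)} .
\end{equation}
The second formula presupposes $\sum_iy_i(m_i-m_0)\ne0$. {\it The result does not depend on the choice of $\phi$.} For one modifier it reduces to (\ref{slope}).

Equation (\ref{multi}) also shows where the sum rule of \cite{mn} applies. Let all $m_i>m_0$, and take $\gamma_{ii}=0$ and $\gamma_{ij}=1$ for $i\ne j$, which is the choice made for ternary glasses in \cite{solv}. Then $J_i=D_iy_i$. By (\ref{J}), exact stationarity requires the proportions $y_i\propto L_i/D_i$. For these proportions (\ref{multi}) gives
\begin{equation}
\frac1\beta=\sum_i(m_i-m_0)\,\frac{L_i}{D_i},
\end{equation}
and the limit $\mu\to1$ is the rule of Micoulaut and Naumis.

That rule cannot hold in all proportions, since it would make $\beta$ jump when a trace of a second modifier is added. Equation (\ref{multi}) is continuous. For $Ge$-$As$-$Se$ with $\mu\to1$, it gives $\beta=0.72$, $0.61$, $0.56$, $0.57$ and $2.47$ at $y_{Ge}=1$, $0.8$, $0.63$, $0.5$ and $0$. The sum rule gives $0.56$ throughout. It is thus a fair approximation when the two modifiers are present in comparable amounts, and fails on the arsenic-rich side.

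\section{Summary and conclusion}

We have solved the binary agglomeration model at any degree of bonding, with exact counting of the valences. For reversible bonds and no $B$-$B$ contacts, the glass transition temperature is given by (\ref{curve}), and
\begin{equation}
\Bigl[\frac{dT_g}{dx}\Bigr]_{x=0}=\frac{D\,T_0}{\ln R},\qquad
\frac1{\beta(0)}=(m'-m)\,\frac{\ln R}{D}.
\end{equation}
The formulae of Kerner and Micoulaut are the limit $\mu\to1$. For $1<m'/m\le e$, their slope is a strict upper bound for reversible bonding and a strict lower bound for irreversible bonding. Their two open questions are addressed by (\ref{gen}), which locates the extrema of $T_g$ in terms of cluster statistics, and by (\ref{multi}), which gives the initial slope for arbitrary mixtures of modifiers.

Bonding has been treated in mean field, and $\mu$ is held fixed by assumption; the relation (\ref{main}) itself would remain valid if $\mu$ varied with $x$ and $T$. We have not predicted the position of the maximum in a particular glass, since this requires the energies of its modifier-rich clusters. The dependence of $\beta$ on the proportions of the modifiers remains to be tested on dilute ternary glasses.

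\end{document}
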